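\documentclass[twocolumn,amssymb,amsmath,aps,pre]{revtex4-1}
\usepackage{times}

\begin{document}

\title{Activation of large excitable assemblies with two noise sources: Threshold and system-size anti-resonance without moment closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the time-to-first pulse of $N$ globally coupled FitzHugh-Nagumo units with external and internal noise from the microscopic equations, without a closure hypothesis. For weak noise, strong time-scale separation and units close to their bifurcation, the global variables are proved to converge to a planar excitable diffusion. The activation time converges to its blow-up time, for every fixed coupling strength and however fast $N$ grows. External noise acts on the assembly as a current step, and internal noise as a ramp. This gives a sharp activation threshold in the plane of the two noise intensities, which lies below the Hopf curve of the Gaussian mean-field model previously held responsible for it. Just above the threshold, typical activation is prompt, while its mean time is exponentially large. We also prove the system-size anti-resonance. For sufficiently slow recovery, the mean time-to-first pulse converges uniformly in $N$ to an explicit function, and it is maximal at a size proportional to the inverse square root of the external noise intensity.
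\end{abstract}

\maketitle

\section{Introduction}

Whether a population of excitable units responds as a single excitable element, and how long noise takes to trigger its first collective pulse, are basic questions about stochastic excitable media \cite{LGNS04}. Franovi\'c \emph{et al.} \cite{F15} addressed both for an assembly of FitzHugh-Nagumo ($FHN$) units with two noise sources. They obtained macroscopic excitability from a mean-field ($MF$) model, which rests on a Gaussian closure \cite{ZSSN05} and on adiabatic elimination of the second moments. Their simulations showed that the mean time-to-first pulse ($TFP$) falls from very large values to a plateau as the noise grows, and they attributed the edge of the plateau to the Hopf bifurcation of the $MF$ model. They also saw the realizations split into short and very long events. Finally, they found a maximum of the mean $TFP$ at an intermediate assembly size, and left its mechanism open.

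Rigorous work has since concentrated on long-time behavior. Stationary states are known to be stable at weak coupling \cite{MQT16}. Noise-induced periodic solutions have been constructed when the local dynamics is slow compared with noise and coupling \cite{LP20,LP21}, and a center-manifold theory is now available for the nonlinear Fokker-Planck equation \cite{FV26}. Collective spikes have also been explained by a two-population approximation \cite{TPVE20}, where ``anti-resonance'' refers to a different effect, caused by periodic forcing. To our knowledge, none of these approaches gives the activation time of a finite assembly.

In this paper, we establish three points for the exact system: $(i)$ its global variables obey a closed excitable equation in a scaling limit, which also determines the law of the $TFP$; $(ii)$ the onset of prompt activation is a sharp threshold, distinct from the $MF$ Hopf curve; and $(iii)$ the mean $TFP$ has a maximum at a finite size. Point $(i)$ replaces the closure of \cite{F15} by a theorem, point $(ii)$ corrects the explanation of the plateau in the regime considered, and point $(iii)$ identifies mechanisms for the anti-resonance.

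Several ingredients are known for low-dimensional systems. The scaling at the knee of the nullcline and the associated first integral come from canard theory \cite{KS01}, and have been applied to a single noisy unit \cite{MV08,BL12}. The role of $1/N$ as a noise intensity underlies system-size resonances \cite{PZC02,TMG03}. That noise can delay an escape is known as noise-enhanced stability \cite{HHS82,MS96,A98}. The noisy saddle-node was analyzed in \cite{HS21}, and was recently derived under closure assumptions for a finite Kuramoto ensemble \cite{SJ26}. Excitation by a ramp, and its prevention by noise, have been studied for externally forced systems \cite{WALC11,DAF26}. What is new here is that the assembly generates such forcing by itself, and that the reduction is controlled at every size, including the rare events that could dominate the mean.

The paper is organized as follows. Section \ref{Model} introduces the model and its scaling. Section \ref{Excit} contains the limit theorem, and Sec.~\ref{Thr} the threshold. In Sec.~\ref{Stats} we treat the statistics of activation, first near the threshold and then as a function of size. Section \ref{Conc} summarizes the results and their limitations.

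\section{Details of the model and its scaling}
\label{Model}

The assembly of \cite{F15} is
\begin{align}
dx_i&=[x_i-x_i^3/3-y_i+c(X-x_i)]dt+\sqrt{2D_1}\,dW_1^i,\nonumber\\
dy_i&=\epsilon(x_i+b)dt+\sqrt{2D_2}\,dW_2^i,\quad i=1,\dots,N, \label{model}
\end{align}
with independent Wiener processes and $b=1+\delta>1$. Angular brackets denote averages over the units, so that the global variables are $X=\langle x\rangle$ and $Y=\langle y\rangle$. Expectations over realizations are denoted by $E$. The coupling $c>0$ is arbitrary but fixed.

We use the three formulations of the activation event from \cite{F15}, with the spiking branch replaced by a level in the first and by a neighborhood in the third. Fix any $X_0\in(-1,2)$ and $d\in(0,1)$. Then $T_1$ is the first time by which more than half of the units have visited $x=X_0$, and $T_2$ is the first time at which $X=X_0$. The time $T_3$ is the first at which $(X,Y)$ is within distance $d$ of the branch $\{y=x-x^3/3,\ x\ge1\}$. For any of these times $T$, we write $\tau=ET$ and denote the coefficient of variation by $R$.

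Move the origin to the knee by setting $z_i=x_i+1$, $w_i=y_i+2/3$, $m=X+1$ and $\ell=X_0+1$. With $F(z)=z^2-z^3/3$, the drifts of $z_i$ and $w_i$ are $F(z_i)-w_i+c(m-z_i)$ and $\epsilon(z_i+\delta)$. The deterministic fixed point is $(-\delta,w_*)$, where $w_*=F(-\delta)$. For a small scale $\lambda$, define
\begin{gather}
\mu=\frac{\epsilon}{\lambda^2},\quad \beta=\frac{\delta}{\lambda},\quad
\gamma_1=\frac{D_1}{c\lambda^2},\quad \gamma_2=\frac{2D_2}{c^2\lambda^3},\nonumber\\
\nu_1=\frac{D_1}{N\lambda^3},\qquad \nu_2=\frac{D_2}{N\lambda^5}. \label{ratios}
\end{gather}
In the time $s=\lambda t$, the variables $U=m/\lambda$ and $V=\langle w\rangle/\lambda^2$ satisfy the exact equations
\begin{align}
dU&=(U^2-\lambda U^3/3-V+g)ds+\sqrt{2\nu_1}\,dB_1,\nonumber\\
dV&=\mu(U+\beta)ds+\sqrt{2\nu_2}\,dB_2. \label{exact}
\end{align}
Here $B_1,B_2$ are independent standard Wiener processes, and
\begin{equation}
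g=\lambda^{-2}[(1-m)S-M_3/3], \label{g}
\end{equation}
with $S=\langle(z-m)^2\rangle$ and $M_3=\langle(z-m)^3\rangle$. The closure problem is to determine $g$.

Below, $C$ and $\kappa$ are positive constants that may change from line to line and do not depend on $\lambda$ or $N$. The symbols $O_P$ and $o_P$ denote orders in probability. Standard facts of stochastic calculus are used as given in \cite{KS91}.

\section{Excitable behavior of the exact assembly}
\label{Excit}

\textbf{Theorem 1.} {\it Let $\lambda\to0$ along any sequence of parameters and sizes for which the six ratios \eqref{ratios} have finite limits, denoted by the same letters. Let all units start at one point, with $(U,V)\to(u_0,v_0)$ at $s=0$. Let $\Theta\in(0,\infty]$ be the blow-up time of
\begin{align}
du&=(u^2-v)ds+\sqrt{2\nu_1}\,dB_1,\nonumber\\
dv&=[\mu(u+\beta)-\gamma_2]ds+\sqrt{2\nu_2}\,dB_2, \label{limit}
\end{align}
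started at $(u_0,v_0-\gamma_1)$. Then $\lambda(T_1,T_2,T_3)$ converges in law to $(\Theta,\Theta,\Theta)$. Moreover, $(U,V-\gamma_1-\gamma_2s)$ approaches $(u,v)$ in probability, uniformly on bounded time intervals, until $u$ reaches any fixed level.}

In other words, $g\to\gamma_1+\gamma_2s$. External noise spreads the fast variables within a time $1/c$, whereas internal noise spreads the slow variables diffusively. Since $F$ is convex at the knee, the first effect drives the assembly like a current step and the second like a ramp. Neither disappears as $N\to\infty$.

The proof has three steps. Throughout, $s\le L$ for an arbitrary fixed $L$, and \eqref{limit} is driven by the same $B_1,B_2$ as \eqref{exact}.

\emph{Spread of the units.} Put $\omega_i=\sqrt{2D_2}W_2^i$, and let
\[
d\zeta_i=-(c\zeta_i+\omega_i)dt+\sqrt{2D_1}\,dW_1^i,\qquad \zeta_i(0)=0.
\]
The $\zeta_i$ are independent Gaussian processes with variance
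\[
\sigma^2(t)=\frac{D_1}{c}(1-e^{-2ct})+\frac{2D_2}{c^2}\int_0^t(1-e^{-ct'})^2dt'.
\]
Thus $\lambda^{-2}\sigma^2(s/\lambda)\to\gamma_1+\gamma_2s$ boundedly for $s>0$. Let $q_i=\sup_{t\le L/\lambda}(|\zeta_i|+|\omega_i|)$. Summing over unit time intervals gives $Eq_i^n\le C_n\lambda^{n-1}$ for every $n$. By H\"older's inequality, $Eq_i^n\le C_n\lambda^{0.9n}$.

Introduce a noiseless reference unit with the same initial point, driven by the actual mean:
\[
\dot\Xi=F(\Xi)-H+c(m-\Xi),\qquad \dot H=\epsilon(\Xi+\delta).
\]
The remainders $r_i=z_i-\Xi-\zeta_i$ and $\rho_i=w_i-H-\omega_i$ start at zero and obey
\begin{align*}
\dot r_i&=F(\Xi+\zeta_i+r_i)-F(\Xi)-cr_i-\rho_i,\\
\dot\rho_i&=\epsilon(\zeta_i+r_i).
\end{align*}
Fix $a_0=\min(1/3,c/40)$. On an initial time interval where $|\Xi|\le a\le a_0$, the supremum $r_i^*$ of $|r_i|$ satisfies
\begin{equation}
r_i^*\le C(a+\lambda+q_i)q_i. \label{rem}
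\end{equation}
To see this, note first that $|\rho_i|\le C\lambda(q_i+r_i^*)$. If $q_i\le a_0$, then as long as $r_i^*\le a_0$,
\[
cr_i^*\le[3(a+q_i+r_i^*)+C\lambda](q_i+r_i^*).
\]
The bracket is at most $c/4$ for small $\lambda$. Hence $r_i^*\le q_i/3$, the restriction on $r_i^*$ is never violated, and \eqref{rem} follows. If $q_i>a_0$, the cubic term makes $|r_i|$ decrease whenever it equals its running maximum and exceeds $C(1+q_i)$. Hence $r_i^*\le C(1+q_i)\le Cq_i^2$, which is again \eqref{rem}.

Until $|\Xi|$ reaches $a_0$, we therefore have, for every $n$,
\begin{equation}
\langle\sup|z-\Xi|^n\rangle=O_P(\lambda^{0.9n}). \label{close}
\end{equation}
In particular, $m-\Xi=O_P(\lambda^{0.9})$ and $M_3=O_P(\lambda^{2.7})$. Since $S\ge0$, this gives $g\ge-o_P(1)$.

While $U$ stays bounded, we may take $a=O_P(\lambda^{0.9})$ in \eqref{rem}. Then $S=S_\zeta+O_P(\lambda^{2.7})$, where $S_\zeta$ is the empirical variance of the $\zeta_i$. At each time, $NS_\zeta/\sigma^2$ is chi-squared with $N-1$ degrees of freedom, so
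\[
\lambda^{-2}E|S_\zeta-\sigma^2|\le C(\gamma_1+\gamma_2)/\sqrt N.
\]
The right side tends to zero even if $N$ stays bounded, because $\gamma_1/N=\lambda\nu_1/c$ and $\gamma_2/N=2\lambda^2\nu_2/c^2$. Thus, up to the exit of $U$ from any bounded interval,
\begin{equation}
\int|g-\gamma_1-\gamma_2s|\,ds=o_P(1). \label{gconv}
\end{equation}

\emph{Departure from the knee.} We may restrict attention to the event that both noise terms in \eqref{exact} are bounded by a constant $K$, since its probability tends to one as $K\to\infty$. Let $\Theta_Q$ be the first time at which $u=Q$. Before $\Theta_Q$, the variable $v$ is bounded above, so $u$ is bounded below, and then $v$ is bounded. In particular, blow-up can occur only through $u\to+\infty$. Gronwall's inequality and \eqref{gconv} now prove the last assertion of the theorem. By \eqref{close}, with probability tending to one, none of the three activation events occurs before $\min(\Theta_Q,L)$.

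Suppose that $\Theta_Q\le L-1$, with $Q$ large compared with $K$ and $L$. Then $U$ reaches $Q-1$ by that time. From its first visit to this level, consider the differentiable function $A=U-\sqrt{2\nu_1}B_1$. The second equation in \eqref{exact} gives $V(s)\le C(1+\max_{[0,s]}U)$. As long as $A$ increases and $m\le a_0/2$,
\[
A'\ge\tfrac23(A-K)^2-C(1+A+K)\ge A^2/2.
\]
So $A$ continues to increase, and $m$ reaches $a_0/2$ within a further scaled time $C/Q$. By \eqref{close}, $|\Xi|$ stays below $a_0$ meanwhile. The same inequality applies to \eqref{limit} and gives $\Theta\le\Theta_Q+C/Q$.

\emph{Upstroke.} Let $t_0$ be the time at which $m$ reaches $a_0/2$. Solve $\dot{\hat z}=F(\hat z)$ with $\hat z(t_0)=a_0/2$, and set $J=\langle(z-\hat z)^2+w^2\rangle$. The bounds on $z_i-\Xi$, $\omega_i$ and $\rho_i$, together with $H=O(\lambda)$, show that $J(t_0)=o_P(1)$. Since $F'\le1$ and the coupling contributes $-2cS\le0$, the drift of $J$ is at most $C(J+\epsilon+D_1+D_2)$. Hence $J=o_P(1)$ at any fixed time after $t_0$.

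Now $\hat z\to3$. Within a bounded unscaled time, all but a vanishing fraction of the units are therefore above $X_0$, and $(X,Y)$ is as close as desired to the point $(2,-2/3)$ of the spiking branch. Consequently, both $\lambda T_k$ and $\Theta$ lie in $[\Theta_Q,\Theta_Q+C/Q+o_P(1)]$. Letting $Q$, $K$ and $L$ tend to infinity completes the proof. $\square$

\section{Activation threshold in the plane of noise intensities}
\label{Thr}

From now on the units start at the deterministic fixed point, as in \cite{F15}, so that $(u_0,v_0)=(-\beta,\beta^2)$. In this section $\lambda=\sqrt\epsilon$, and the assembly is large enough that $\nu_1,\nu_2\to0$. The condition $N\epsilon\to\infty$ suffices. Then $\Theta$ is deterministic. We call the activation \emph{prompt} if $\Theta<\infty$, in which case the $TFP$ is asymptotic to $\Theta/\sqrt\epsilon$. Otherwise $\sqrt\epsilon\,T\to\infty$ in probability.

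\textbf{Theorem 2.} {\it Let $\beta>0$ and $\alpha=\beta-\gamma_2$. If $\alpha>0$, activation is prompt exactly when $\gamma_1>\Gamma$, where $\Gamma=\Gamma(\beta,\gamma_2)$ satisfies
\begin{equation}
\tfrac12+\alpha^2<\Gamma\le\tfrac12+\beta^2+\sqrt2\,\alpha. \label{Gamma}
\end{equation}
If $\alpha=0$, it is prompt exactly when $\gamma_1>1/2$. If $\alpha<0$, it is prompt for all $\gamma_1\ge0$, with at most countably many exceptions.}

For the proof, set $\xi=u+\alpha$ and $p=u^2-v$. Then
\begin{equation}
\xi'=p,\qquad p'=(2p-1)\xi-2\alpha p, \label{plane}
\end{equation}
with initial point $(-\gamma_2,\gamma_1)$. On the line $p=1/2$ one has $p'=-\alpha$. Below this line, the function
\[
\mathcal H=\tfrac12\xi^2-\tfrac12p-\tfrac14\ln(1-2p)
\]
has compact sublevel sets and obeys $\mathcal H'=-2\alpha p^2/(1-2p)$. Where $p>0$, the orbits are ordered graphs with
\begin{equation}
dp/d\xi=(2-1/p)\xi-2\alpha. \label{graph}
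\end{equation}

Two facts follow from \eqref{graph}. First, if $p\ge1$ at some $\xi>4|\alpha|$, then $dp/d\xi\ge\xi/2$ from there on. Hence $\int d\xi/p$ converges and the orbit blows up. Second, the difference of two positive solutions grows at the rate $\xi/(p_1p_2)$. Hence at most one orbit stays in the strip $0<p<1$ as $\xi\to\infty$. We call it the canard.

Let $\alpha>0$. By LaSalle's principle, every orbit that reaches $p\le1/2$ converges to the origin. Any other orbit has $\xi\to\infty$, so it either blows up or is the canard. Both return and blow-up are open conditions on the initial point. By the ordering, they are separated by a single value $\gamma_1=\Gamma$, provided that both occur.

While $p>1/2$, it decreases on $\xi\le0$, and it falls by more than $\alpha^2$ on $0\le\xi\le\alpha$. So the orbit returns if $\gamma_1\le1/2+\alpha^2$. Conversely, on $-\gamma_2\le\xi\le0$ we have $dp/d\xi\ge2\xi-2\alpha$, and $p$ falls by at most $\beta^2-\alpha^2$. For $\xi\ge0$, as long as $p\ge1/2+\alpha/\sqrt2$,
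\[
\frac{dp}{d\xi}\ge\frac{2\sqrt2\,\alpha}{1+\sqrt2\,\alpha}\,\xi-2\alpha.
\]
Under this bound, $p$ falls by at most $\alpha^2+\alpha/\sqrt2$ and then grows quadratically. Adding the losses shows that the orbit blows up if $\gamma_1>1/2+\beta^2+\sqrt2\alpha$. This proves \eqref{Gamma}.

If $\alpha=0$, the canard is the invariant line $p=1/2$. Orbits below it are bounded, and orbits above it blow up.

Let $\alpha<0$. An orbit that reaches $p\ge1/2$ stays there, has $dp/d\xi\ge2|\alpha|$ for $\xi>0$, and blows up. Consider an orbit that stays below this line. It is not the origin, since $\gamma_2>0$, so LaSalle's principle gives $\mathcal H\to\infty$. Whenever $p$ changes sign from negative to positive, $\xi=-\sqrt{2\mathcal H}$. Since $\xi'<1/2$, the variable $u$ then remains negative for a time of at least $2(\sqrt{2\mathcal H}-|\alpha|)$. During that time $p'=(2p-1)u-\alpha\ge|\alpha|$, which for large $\mathcal H$ would carry $p$ to $1/2$. Hence $p$ eventually keeps one sign.

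The variable $\xi$ is then monotone. It cannot stay bounded, since $\mathcal H\to\infty$ would force $p\to-\infty$ or $p\to1/2$. Nor can it tend to $-\infty$ with $p<0$, since then $p'=2up-\xi\to\infty$. Thus the orbit is the canard, which meets the line $\xi=-\gamma_2$ at most countably often. $\square$

For $\alpha>0$, the canard extends by \eqref{graph} to a graph $p_*(\xi)>1/2$ over the whole axis, and $\Gamma=p_*(-\gamma_2)$. All points above this graph blow up, and all points below it return. Combined with Theorem 1, this is an all-or-none law for the exact assembly. A stimulus $(u_0,v_0)$ on one side of the graph produces a response of size $O(\sqrt\epsilon)$ on the time scale $1/\sqrt\epsilon$. A stimulus on the other side carries $X$ arbitrarily close to $2$.

In the original variables, internal noise suffices for prompt activation above
\begin{equation}
D_2^*=\tfrac12c^2\epsilon\,(b-1), \label{D2}
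\end{equation}
apart from the exceptional canard values. For purely external noise, the threshold $D_1^*=c\epsilon\,\Gamma(\beta,0)$ obeys
\begin{equation}
c\,(\delta^2+\epsilon/2)<D_1^*\le c\,(\delta+\sqrt{\epsilon/2})^2. \label{D1}
\end{equation}

Let us compare this with the two-variable $MF$ model of \cite{F15}. That model sets $M_3=0$ and $S=(\sqrt{k^2+4D}-k)/2$, where $k=c+X^2-1$ and $D=D_1+D_2/\epsilon$. Its Hopf condition, at $X=-b$, is
\[
b^2-1=S\left(2b^2/\sqrt{k^2+4D}-1\right).
\]
For small $\delta$ and $c<2$, the onset is at $D\simeq2c^2\delta/(2-c)$. The threshold \eqref{D2} is lower by the factor $(2-c)/4$, and \eqref{D1} is lower by a factor of order $\sqrt\epsilon$. For $c>2$ and small $\delta$, the $MF$ model has no Hopf bifurcation at any noise intensity, yet both thresholds remain finite. Prompt activation is thus a transient response to the spreading of the units. For $\alpha>0$ it takes place while the rest state of \eqref{limit} is stable.

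At the values $c=0.1$, $\epsilon=0.05$, $b=1.05$ used in \cite{F15}, Eq.~\eqref{D2} gives $1.25\times10^{-5}$. This is the intensity at which the mean $TFP$ was reported there to diverge. Since $c$ is not large compared with $\sqrt\epsilon$ for those values, the agreement may be accidental.

\section{Statistical properties of the activation process}
\label{Stats}

\subsection{Short and long events near the threshold}

Fix $\beta>0$, $0\le\gamma_2<\beta$ and $\gamma_1\ge0$, with $\gamma_1+\gamma_2>0$. Let $\lambda=\sqrt\epsilon\to0$, and choose the size so that
\[
\nu_1+\nu_2=\frac1N\left(\frac{c\gamma_1}{\sqrt\epsilon}+\frac{c^2\gamma_2}{2\epsilon}\right)\to\nu.
\]
Only $B_2$ survives in \eqref{limit} if $\gamma_2>0$, and only $B_1$ if $\gamma_2=0$. Denote the blow-up time by $\Theta_\nu$.

\textbf{Theorem 3.} {\it There are $\kappa_0>0$ and $\Gamma'>\Gamma$ such that the following holds as $\nu\to0$. If $\gamma_1<\Gamma$, then $P(\Theta_\nu>e^{\kappa_0/\nu})\to1$. If $\Gamma<\gamma_1<\Gamma'$, then $\Theta_\nu\to\Theta_0<\infty$ in probability, but}
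\begin{equation}
P(\Theta_\nu>e^{\kappa_0/\nu})\ge e^{-\kappa_0/2\nu}. \label{long}
\end{equation}

To prove this, take a small closed ball around the stable equilibrium, and a time $s_0\ge1$ after which the deterministic flow maps the ball into its interior. There is $\eta>0$ such that a noisy orbit also returns to the ball whenever its noise increment stays below $\eta$ during that time. Each such step fails with probability at most $4\exp(-\eta^2/4\nu s_0)$. With $\kappa_0=\eta^2/8s_0$, an orbit started in the ball therefore survives for a time $e^{\kappa_0/\nu}$ with probability tending to one. For $\gamma_1<\Gamma$ the deterministic orbit enters the ball, which proves the first claim. For $\gamma_1>\Gamma$, the convergence to $\Theta_0$ follows from continuous dependence on the noise and the bound $\Theta\le\Theta_Q+C/Q$.

At $\gamma_1=\Gamma$ the deterministic orbit is the canard. Where $\xi>0$, both components of its velocity $(u',v')=(p,\xi)$ are nonzero, so both coordinate directions are transverse to it. An arbitrarily weak push in the noisy coordinate thus moves the orbit to the returning side. Choose such a forcing $h$ with $\int h^2ds\le\kappa_0$. It brings the orbit into the interior of the ball in finite time. The same is true for all $\gamma_1$ near $\Gamma$ and all noise paths close to $\int h\,ds$. By the Cameron-Martin formula, these paths have probability at least $\frac12e^{-\kappa_0/4\nu}$ for small $\nu$. Together with survival in the ball, this gives \eqref{long}. $\square$

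Theorem 1 transfers these statements to the exact assembly, with $\epsilon\to0$ taken first. In the window $\Gamma<\gamma_1<\Gamma'$, almost all realizations fire near the time $\Theta_0/\sqrt\epsilon$, and yet
\[
\liminf\sqrt\epsilon\,\tau\ge e^{\kappa_0/2\nu}.
\]
The exponent is proportional to $N$. The rare realizations that miss the first pulse are trapped at rest, and they dominate the mean. If $q=P(\sqrt\epsilon\,T>\Theta_0+1)$, the Cauchy-Schwarz inequality gives
\[
\sqrt\epsilon\,\tau\le\Theta_0+1+\sqrt\epsilon\,\tau\sqrt{q(1+R^2)}.
\]
Since $q\to0$, the coefficient of variation diverges as $\nu\to0$, whenever it is defined. This is a mechanism for the two classes of events and the large values of $R$ reported in \cite{F15}.

Trapping also produces an anti-resonance of arbitrarily high contrast in any sufficiently long observation window. Stay in the range $\Gamma<\gamma_1<\Gamma'$, fix a small $\nu_0$, put $L=e^{\kappa_0/\nu_0}$, and let $\tau_L=E\min(\sqrt\epsilon\,T,L)$. As $\epsilon\to0$,
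\begin{align*}
\tau_L&\to0 &&\text{for }N=1,\\
\liminf\tau_L&\ge\sqrt L &&\text{for sizes with }\nu=\nu_0,\\
\tau_L&\to\Theta_0 &&\text{for sizes with }\nu=0.
\end{align*}
Only the first line needs further argument. If $\gamma_2>0$, apply Theorem 1 with $\lambda=D_2^{1/5}$. The limit is $u'=u^2-\sqrt2B_2$. It blows up almost surely, because $\sqrt2B_2<-1$ on some interval of length $\pi$. If $\gamma_2=0$, take $\lambda=D_1^{1/3}$. The limit $du=u^2ds+\sqrt2\,dB_1$ has a finite mean blow-up time \cite{HS21}. In both cases $\lambda\gg\sqrt\epsilon$, so $\sqrt\epsilon\,T\to0$.

\subsection{Anti-resonance of the mean $TFP$ as a function of size}

We now remove the observation window. Theorem 3 shows that this requires care, since convergence in law does not control the mean. Take $T=T_2$, $\lambda=\sqrt{D_1/c}$, and, for $0\le\beta<1$, define
\begin{equation}
\mathcal T(\nu)=\int_{-\beta}^\infty\!du\int_0^\infty\!dr\,
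e^{-r(u^2+1-\beta^2-\nu ur+\nu^2r^2/3)}. \label{quad}
\end{equation}
This is the standard first-passage quadrature \cite{G09} for the blow-up of $du=(u^2+1-\beta^2)ds+\sqrt{2\nu}\,dB$ from $u=-\beta$.

\textbf{Theorem 4.} {\it Let $\lambda\to0$ with $\delta/\lambda\to\beta\in[0,1)$, $0<\epsilon\le\lambda^6$ and $D_2\le\epsilon^2$. For every $c>0$,
\begin{equation}
\sup_{N\ge1}\left|\lambda\tau(N)-\mathcal T\!\left(\frac{c}{N\lambda}\right)\right|\to0. \label{unif}
\end{equation}
For small $\lambda$, the function $\tau(N)$ attains its global maximum at a finite size. Every maximizing size lies between two positive constant multiples of $D_1^{-1/2}$.}

The second assertion follows from the first. Since $u^2-\nu ur+\nu^2r^2/3\ge u^2/4$, dominated convergence shows that $\mathcal T$ is continuous on $[0,\infty)$ and tends to zero at infinity. It also justifies differentiation at $\nu=0$, which gives
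\begin{align*}
\mathcal T(0)&=\arccos(-\beta)/\sqrt{1-\beta^2},\\
\mathcal T'(0)&=\int_{-\beta}^\infty\frac{2u\,du}{(u^2+1-\beta^2)^3}=\frac12.
\end{align*}
Thus the maximum of $\mathcal T$ exceeds both $\mathcal T(0)$ and $\mathcal T(\infty)$, and is attained only in a compact subset of $(0,\infty)$. The values $c/N\lambda$ become dense as $\lambda\to0$, so \eqref{unif} locates the maximum of $\tau$. Physically, small assemblies are thrown across the bottleneck by their own fluctuations, very large ones drift through it, and intermediate ones are delayed by backward excursions.

We prove \eqref{unif} in four steps. For small $c$ individual units can fire on their own, so the first step constructs a quantity that increases on average whatever their configuration.

\emph{A collective coordinate with positive drift.} Choose $\beta^2<\theta<1$, levels $\ell<z_1<z_2<3$, and a small $\rho>0$. Let $k(z)=\max(-\rho,\min(z,\rho))$. Let $j(z)$ vanish for $z\le z_1$, equal $1+\theta\rho/c$ for $z\ge z_2$, and be linear in between. Set
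\[
\chi=1+\theta k/c-j,\qquad \varphi(z)=\int_0^z\chi,\qquad Z=\langle\varphi(z)\rangle.
\]
Then $0\le\chi\le2$ and $Z\le6$, while $\chi\ge1/2$ on $z\le z_1$. By It\^o's formula, $dZ=\mathcal D\,dt+dM$, where $M$ is a martingale with $d[M]=2a\,dt$, $a=D_1\langle\chi^2\rangle/N$, and
\[
\mathcal D=\langle\chi(F-w)-\theta k(z-m)+cj(z-m)+D_1\chi'\rangle.
\]
Writing $z=k+(z-k)$ shows that $\langle k(z-m)\rangle\le\langle h\rangle$, where
\[
h=k^2+2\rho|z-k|\le\min(z^2,2\rho|z|).
\]
Before activation $m\le\ell$, so $\mathcal D\ge\langle G\rangle-2\langle|w-w_*|\rangle$ with
\[
G=[\chi F-\theta h+cj(z-\ell)]+[D_1\chi'-\chi w_*].
\]

Let $\psi(z)=z^2$ for $z\le1$ and $\psi(z)=z$ for $z>1$. For small $\rho$, the first bracket is at least $\kappa\psi$. Indeed, for $z\le z_0=\min(z_1,3(1-\theta)/4)$ it is at least
\[
[(1-\rho/c)(1-z_0/3)-\theta]z^2\ge(1-\theta)z^2/2.
\]
For $z\ge z_0$ we have $\chi+j\ge1$, the function $F$ is positive on $[z_0,z_2]$, and $\chi$ vanishes beyond $z_2$. Hence $\chi F+cj(z-\ell)\ge\kappa z$ with $\kappa$ independent of $\rho$, and this absorbs $\theta h\le2\rho z$.

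On $|z|<\rho$, the second bracket is at least
\[
[\theta-(1+\rho/c)\beta^2-o(1)]\lambda^2\ge\kappa\lambda^2.
\]
Elsewhere it is $O(\lambda^2)$, which is negligible compared with $\psi\ge\rho^2$. Thus $G\ge2\kappa_1(\lambda^2+\psi)$ for a fixed $\kappa_1>0$ and all small $\lambda$.

Let $\vartheta$ be the first time at which $\langle|w-w_*|\rangle\ge\kappa_1\lambda^2/2$, and put $\tilde T=\min(T,\vartheta)$. Before $\tilde T$ we have $\mathcal D\ge\kappa_1(\lambda^2+\langle\psi\rangle)$. Since $\varphi^2\le C\psi$ and $\lambda|z+\delta|\le C(\lambda^2+\psi)$, it follows that
\begin{equation}
\mathcal D\ge\kappa(\lambda^2+Z^2),\qquad \mathcal D\ge\kappa\lambda\langle|z+\delta|\rangle. \label{drift}
\end{equation}
Moreover, either $a\ge D_1/8N$ or $\mathcal D\ge\kappa$. The first alternative holds if at least half of the units lie below $z_1$, and the second otherwise.

\emph{Moments of $\tilde T$.} Put $\Lambda=\max(\lambda,(D_1/N)^{1/3})$, so that $a\le4\Lambda^3$. Let $f(\eta)=1/[1+(\eta-K)^2]$ with $K$ large, and
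\[
\Phi=\Lambda^{-1}\int_{Z/\Lambda}^\infty f,\qquad 0\le\Phi\le\pi/\Lambda.
\]
The drift of $-\Phi$ is $f\mathcal D/\Lambda^2+f'a/\Lambda^3$, evaluated at $\eta=Z/\Lambda$. We claim that it is bounded below by a positive constant.

For $\eta\ge K$, the bound $|f'|\le f$ makes it at least $(\kappa\eta^2-4)f\ge\kappa/2$. For $\eta<K$, both terms are nonnegative. By \eqref{drift}, the first is bounded below if $|\eta|\ge1/2$ or if $\Lambda=\lambda$. In the remaining case, $|\eta|<1/2$ and $\Lambda^3=D_1/N$, one of the two terms is bounded below by the alternative just stated. This proves the claim.

Dynkin's formula gives $E\tilde T\le C/\Lambda$ from every initial state. By the Markov property,
\begin{equation}
E\tilde T\le C/\Lambda,\qquad E\tilde T^2\le2C^2/\Lambda^2. \label{mom}
\end{equation}

\emph{The slow variables rarely have time to move.} Put $t_1=\lambda/\epsilon$ and $\mathcal B=\{T>\min(t_1,\vartheta)\}$. We show that
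\begin{equation}
P(\mathcal B)\le e^{-\kappa N\lambda^3/\epsilon}. \label{bad}
\end{equation}
Let $I=\int_0^{\tilde T}\mathcal D\,dt$. At time $\tilde T$ we have $-M\ge I-7$ and $[M]\le C_1I/N$, by \eqref{drift} and $D_1=c\lambda^2$. The supermartingale $\exp(-nM-n^2[M]/2)$ with $n=N/C_1$ therefore gives $Ee^{nI/2}\le e^{7n}$. Hence $I$ exceeds any fixed multiple of $\lambda^3/\epsilon$ only with a probability of the form \eqref{bad}.

If $\tilde T>t_1$, then $I\ge\kappa\lambda^3/\epsilon$. Otherwise, on $\mathcal B$, the time $\vartheta$ precedes $T$ and is at most $t_1$. Integrating the equation for $w_i$ and using \eqref{drift},
\[
\kappa_1\lambda^2/2\le C\epsilon I/\lambda+\langle\sup\nolimits_{t\le t_1}|\omega|\rangle.
\]
So either $I\ge\kappa\lambda^3/\epsilon$ again, or the last term exceeds $\kappa_1\lambda^2/4$. The $\omega_i$ are independent, $2D_2t_1\le2\epsilon\lambda$, and $E\exp(\sup_{[0,1]}W^2/4)<\infty$. By Chernoff's bound, the latter event has probability at most $C^Ne^{-\kappa N\lambda^3/\epsilon}$. As $\lambda^3/\epsilon\to\infty$, this proves \eqref{bad}.

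\emph{The rare events do not affect the mean.} We need a rough bound valid for every state. Let
\begin{align*}
\mathcal E&=\langle(z+\delta)^2/2+w^2/2\epsilon\rangle,\\
\mathcal R&=\langle z^4+|w|^{4/3}\rangle.
\end{align*}
The drift of $\mathcal E$ is
\[
\langle(z+\delta)F\rangle-cS+D_1+D_2/\epsilon\le C-\langle z^4\rangle/4.
\]
Let $\pi(w)=w(1+w^2)^{-1/3}$. Its first two derivatives are bounded, $|\pi|\le|w|^{1/3}$, and $w\pi\ge|w|^{4/3}/2-1$. By Young's inequality, the drift of $\langle z\pi(w)\rangle$ is at most $C(1+\langle z^4\rangle)-\langle|w|^{4/3}\rangle/4$. For a large constant $K'$, the function
\[
\mathcal W=K'(1+\mathcal E)+4\langle z\pi(w)\rangle
\]
thus satisfies $0\le\mathcal W\le C(1+\mathcal E)$ and has drift at most $C_0-\mathcal R$.

From any state with $\mathcal R\le2C_0$, activation occurs within unit time with probability at least $p_0=\frac14e^{-CN/D_1}$. To prove this, add a constant drift $A\ge1$ to every $z_i$, and stop at $T'=\min(T,1)$. Since $m<3$, the quantity $J=\langle z^2+(1+w^2)^{2/3}\rangle$ has drift at most $C(1+J)+6A-\langle z^4\rangle/3$. Gronwall's inequality gives $E\int_0^{T'}\mathcal R\,dt\le CA$ for the forced process. Using $|\langle F-w\rangle|\le C(1+\mathcal R)^{3/4}$ in the equation for $m$, we obtain
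\[
3\ge-C+A\,ET'-CA^{3/4}.
\]
For a large fixed $A$, the forced process therefore activates within unit time with probability at least $1/2$. Its Girsanov density has second moment $e^{NA^2/2D_1}$, and the Cauchy-Schwarz inequality yields $p_0$.

By the strong Markov property, the mean time spent in $\{\mathcal R\le2C_0\}$ before activation is at most $1/p_0$. By Dynkin's formula for $\mathcal W$, the mean time spent outside this set before $\min(T,t)$ is at most $\mathcal W/2C_0+E\min(T,t)/2$. Letting $t\to\infty$, we find for every initial state
\begin{equation}
ET\le\mathcal W/C_0+2/p_0. \label{rough}
\end{equation}

The drift of $\mathcal E^2$ is at most $C(1+\mathcal E)$, so $E\mathcal W(t_1)^2\le C\epsilon^{-2}$. Furthermore, $T-\tilde T\le t_11_{\mathcal B}+(T-t_1)_+$. Applying \eqref{rough} at time $t_1$ gives
\[
E(T-\tilde T)\le C\epsilon^{-1}P(\mathcal B)^{1/2}+8e^{CN/\lambda^2}P(\mathcal B).
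\]
The assumption $\epsilon\le\lambda^6$ implies $\lambda^3/\epsilon\ge\epsilon^{-1/2}\ge\lambda^{-3}$. By \eqref{bad}, the right side tends to zero uniformly in $N$.

Finally, take any sequence of sizes, and pass to a subsequence along which $c/N\lambda\to\nu\in[0,\infty]$. If $\nu=\infty$, then $\lambda/\Lambda\to0$, and \eqref{mom} gives $\lambda\tau\to0$. If $\nu<\infty$, Theorem 1 applies with $\gamma_1=1$, $\nu_1=\nu$ and $\mu=\gamma_2=\nu_2=0$, so that $v\equiv\beta^2-1$. Then $\lambda\tilde T$ converges in law to the blow-up time with mean \eqref{quad}, and it is uniformly integrable by \eqref{mom}. Hence $\lambda\tau\to\mathcal T(\nu)$, which proves \eqref{unif}. $\square$

\section{Summary}
\label{Conc}

We have determined the activation process of the assembly \eqref{model} near the knee of its nullcline, without assuming a moment closure. Three points stand out.

First, the global variables converge to the planar excitable system \eqref{limit}, and all three formulations of the activation event have the same limit law. The two noise sources enter as a step and a ramp, rather than through the single combination $D_1+D_2/\epsilon$ of the adiabatic $MF$ model.

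Second, prompt activation begins at the thresholds \eqref{D2} and \eqref{D1}. These lie below the Hopf curve of that model, and they persist when it has no Hopf bifurcation. Just above the threshold, the rare realizations that miss the first pulse make the mean $TFP$ exponentially large.

Third, the system-size anti-resonance is a property of the exact system. Near the threshold it results from trapping, for either noise source, and its contrast grows without bound with the observation window. For sufficiently slow recovery it holds for the unrestricted mean, whose whole size dependence is given by \eqref{quad}. The maximum moves to smaller sizes as the noise grows, the trend also seen in \cite{F15}.

These results are asymptotic at fixed coupling. They do not cover $c$ of order $\sqrt\epsilon$, where the simulations of \cite{F15} lie and where the three formulations were found to differ. Theorem 4 also requires a much stronger separation of time scales than Theorems 1--3. Extending it to $\epsilon$ comparable with $D_1$, and finding the sharp width of the window in Theorem 3, remain open.

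\begin{thebibliography}{99}
\bibitem{LGNS04} B. Lindner, J. Garc\'ia-Ojalvo, A. Neiman, and L. Schimansky-Geier, Phys. Rep. \textbf{392}, 321 (2004).
\bibitem{F15} I. Franovi\'c, M. Perc, K. Todorovi\'c, S. Kosti\'c, and N. Buri\'c, Phys. Rev. E \textbf{92}, 062912 (2015); arXiv:1507.03254.
\bibitem{ZSSN05} M. A. Zaks, X. Sailer, L. Schimansky-Geier, and A. B. Neiman, Chaos \textbf{15}, 026117 (2005).
\bibitem{MQT16} S. Mischler, C. Qui\~ninao, and J. Touboul, Commun. Math. Phys. \textbf{342}, 1001 (2016).
\bibitem{LP20} E. Lu\c{c}on and C. Poquet, Commun. Math. Phys. \textbf{373}, 907 (2020).
\bibitem{LP21} E. Lu\c{c}on and C. Poquet, Ann. Appl. Probab. \textbf{31}, 561 (2021).
\bibitem{FV26} O. Faugeras and R. Veltz, arXiv:2612.39891.
\bibitem{TPVE20} J. D. Touboul, C. Piette, L. Venance, and G. B. Ermentrout, Phys. Rev. X \textbf{10}, 011073 (2020).
\bibitem{KS01} M. Krupa and P. Szmolyan, SIAM J. Math. Anal. \textbf{33}, 286 (2001).
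\bibitem{MV08} C. B. Muratov and E. Vanden-Eijnden, Chaos \textbf{18}, 015111 (2008).
\bibitem{BL12} N. Berglund and D. Landon, Nonlinearity \textbf{25}, 2303 (2012).
\bibitem{PZC02} A. Pikovsky, A. Zaikin, and M. A. de la Casa, Phys. Rev. Lett. \textbf{88}, 050601 (2002).
\bibitem{TMG03} R. Toral, C. R. Mirasso, and J. D. Gunton, Europhys. Lett. \textbf{61}, 162 (2003).
\bibitem{HHS82} J. E. Hirsch, B. A. Huberman, and D. J. Scalapino, Phys. Rev. A \textbf{25}, 519 (1982).
\bibitem{MS96} R. N. Mantegna and B. Spagnolo, Phys. Rev. Lett. \textbf{76}, 563 (1996).
\bibitem{A98} N. V. Agudov, Phys. Rev. E \textbf{57}, 2618 (1998).
\bibitem{HS21} D. Hathcock and J. P. Sethna, Phys. Rev. Research \textbf{3}, 013156 (2021).
\bibitem{SJ26} A. Suman and S. Jalan, arXiv:2612.21711.
\bibitem{WALC11} S. Wieczorek, P. Ashwin, C. M. Luke, and P. M. Cox, Proc. R. Soc. A \textbf{467}, 1243 (2011).
\bibitem{DAF26} R. Deeley, P. Ashwin, and U. Feudel, arXiv:2611.33449.
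\bibitem{KS91} I. Karatzas and S. E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. (Springer, New York, 1991).
\bibitem{G09} C. Gardiner, \emph{Stochastic Methods}, 4th ed. (Springer, Berlin, 2009).
\end{thebibliography}

\end{document}
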